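\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\one{{\mathbf{1}}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\tr{\operatorname{trace}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Unweighted projections and the local semi-circle law]{Unweighted projections, the local semi-circle law and random eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Vu and Wang on Hermitian random matrices with $K$-concentrated rows. It rests on one event: each row has the expected length after projection onto each spectral interval of the corresponding minor. From this event, by elementary deterministic arguments, we obtain
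\begin{itemize}
\item The local semi-circle law at scale $K^2\log n/n$.
\item The bound $O(K\sqrt{\log n/n})$ for the infinity norm of the bulk eigenvectors, and of all eigenvectors if the diagonal is bounded.
\end{itemize}
The proof needs no weighted projections, Hanson--Wright inequality, dyadic decomposition or net.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Projection of a random vector}

Fix constants $C,C'>0$. Following Vu and Wang \cite{VW}, call a random vector $X\in\C^n$ \emph{$K$-concentrated} if
\begin{equation}\label{conc}
\P(|F(X)-m|\ge t)\le C\exp(-C't^2/K^2)\qquad(t>0)
\end{equation}
whenever $F:\C^n\to\R$ is convex and $1$-Lipschitz and $m$ is a median of $F(X)$. The parameter $K$ may grow with $n$. By Talagrand's inequality \cite[Chapter 4]{Ledoux}, a vector with independent coordinates bounded by $K$ satisfies \eqref{conc} with absolute constants $C,C'$.

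We use \eqref{conc} through the following form of the projection lemma of Tao and Vu \cite{TVdet}. It is also a special case of \cite[Lemma 1.2]{VW}; its short proof is included.

\begin{lemma}[Projection lemma]\label{lem:proj}
Let $X$ be $K$-concentrated with $\E XX^*=\mathrm{Id}$, and put $b:=K\sqrt{C/C'}$. For every orthogonal projection $P$ of rank $d$ and every $t>0$,
$$\P\big(\big|\|PX\|-\sqrt d\big|\ge t+b\big)\le C\exp(-C't^2/K^2).$$
\end{lemma}

Let $n\ge2$ and $K\ge1$. We call a random Hermitian matrix $M_n=(\zeta_{jk})$ a \emph{$K$-Wigner matrix} if
\begin{itemize}
\item the entries $\zeta_{jk}$, $j\le k$, are independent;
\item $\E\zeta_{jk}=0$ and $\E|\zeta_{jk}|^2=1$ for $j<k$, and $\E\zeta_{kk}^2\le K^2$;
\item each column with its diagonal entry deleted is $K$-concentrated.
\end{itemize}
This covers the model of \cite{VW}, with diagonal entries that have variance one or are bounded by $K$. Rows and columns are interchangeable here, since complex conjugation preserves \eqref{conc}. Requiring $K\ge1$ affects only constants: applying \eqref{conc} to the real and imaginary parts of an entry gives $1\le2CK^2/C'$.

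{\bf Notation.} We put $W_n:=M_n/\sqrt n$. Intervals are bounded and may contain either endpoint. The length of an interval $I$ is $|I|$, and $N_I$ is the number of eigenvalues of $W_n$ in $I$. We write $\one_I(A)$ for the spectral projection of a Hermitian matrix $A$ onto $I$, and $\|\cdot\|$ for the Euclidean and operator norms. Constants may depend on $C,C'$, but never on $n$ or $K$.

\subsection{Norm of random eigenvectors}

Erd\H os, Schlein and Yau \cite{ESY1,ESY2,ESY3} showed that the bulk eigenvectors of Wigner matrices have infinity norm $n^{-1/2}\log^{O(1)}n$. Vu and Wang \cite[Theorems 1.7 and 6.1]{VW} obtained $O(K\sqrt{\log n/n})$ in the bulk and, by a separate argument, $O(K^2\log n/\sqrt n)$ at the edge. Our proof gives the first of these bounds in both regions.

\begin{theorem}[Infinity norm of eigenvectors]\label{thm:vec}
For any $\epsilon,C_1>0$ there is $C_2>0$ such that every $K$-Wigner matrix has the following properties.
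\begin{itemize}
\item (Bulk) With probability at least $1-n^{-C_1}$, every unit eigenvector $u$ of $W_n$ with eigenvalue in $[-2+\epsilon,2-\epsilon]$ satisfies
\begin{equation}\label{deloc}
\|u\|_\infty\le C_2K\sqrt{\frac{\log n}{n}}.
\end{equation}
\item (Whole spectrum) With probability at least $1-n^{-C_1}-p_n$, every unit eigenvector of $W_n$ satisfies \eqref{deloc}, with a constant independent of $\epsilon$. Here
$$p_n:=\P\big(\max_k|\zeta_{kk}|>\max\{K,\,10^{-3}\sqrt n\}\big).$$
\end{itemize}
\end{theorem}

We have $p_n=0$ for random sign matrices, and more generally when $|\zeta_{kk}|\le K$. The latter bound is used in the proofs of \cite{VW} (see Section 5 there), although it is not listed in their Theorem 6.1. Without some restriction of this kind the edge statement is false; see Remark \ref{rem:diag}.

The order $\sqrt{\log n/n}$ at the edge is not new. Benigni and Lopatto \cite{BL} proved it for generalized Wigner matrices with sub-exponential entries, using the eigenvector moment flow. An earlier result with a weaker probability bound is in \cite{GNTT}.

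\subsection{The local semi-circle law}

Let $\rho_{sc}(x):=\frac1{2\pi}\sqrt{(4-x^2)_+}$. The main result to be reproved is \cite[Theorem 5.1]{VW}, the quantitative form of \cite[Theorem 1.10]{VW}.

\begin{theorem}[Threshold for the local semi-circle law]\label{thm:main}
For any $\epsilon,\delta,C_1>0$ there is $C_2>0$ such that, for every $K$-Wigner matrix, with probability at least $1-n^{-C_1}$,
$$\Big|N_I-n\int_I\rho_{sc}(x)\,dx\Big|\le\delta n\int_I\rho_{sc}(x)\,dx$$
simultaneously for all intervals $I\subset[-2+\epsilon,2-\epsilon]$ with $|I|\ge C_2K^2\log n/n$.
\end{theorem}

\subsection{Balanced matrices}

Let $W=(w_{jk})$ be any $n\times n$ Hermitian matrix. Let $W^{(k)}$ be $W$ without its $k$-th row and column, $a_k$ the $k$-th column without $w_{kk}$, and $e_k$ the $k$-th coordinate vector. Define measures on $\R$ by
$$\mu_k(I):=\|\one_I(W)e_k\|^2,\qquad \nu_k(I):=\|\one_I(W^{(k)})a_k\|^2,\qquad \mu:=\frac1n\sum_{k=1}^n\mu_k.$$
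Thus $\mu$ is the empirical spectral measure of $W$. For $\theta>0$, we say that $W$ is \emph{$\theta$-balanced} if
\begin{equation}\label{bal}
\big|\sqrt{\nu_k(I)}-\sqrt{\mu(I)}\big|\le\sqrt\theta\qquad\text{for all $k$ and all intervals $I$.}
\end{equation}

\begin{lemma}\label{lem:bal}
For any $C_1>0$ there is $C_3>0$ such that, for every $K$-Wigner matrix, $W_n$ is $\theta$-balanced with $\theta=C_3K^2\log n/n$, with probability at least $1-n^{-C_1}$.
\end{lemma}

We show that \emph{every} $\theta$-balanced matrix with small diagonal obeys the semi-circle law at scale $\theta$, and that all its unit eigenvectors have infinity norm $O(\sqrt\theta)$. The point is that the quadratic form in Schur's formula is the Stieltjes transform of $\nu_k$. One integration by parts therefore turns \eqref{bal} into an estimate for this form at all spectral parameters at once.

\vskip2mm
{\it Structure of the paper.} Section \ref{sec:prob} proves the two lemmas above. Section \ref{sec:det} contains the deterministic core. Theorem \ref{thm:main} is proved in Section \ref{sec:law}, where we also compare the argument with earlier ones, and Theorem \ref{thm:vec} in Section \ref{sec:vec}. The appendix, which is not needed for these theorems, derives the quadratic form inequality of \cite{VW} from Lemma \ref{lem:proj}.

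\section{Proofs of Lemmas \ref{lem:proj} and \ref{lem:bal}}\label{sec:prob}

\begin{proof}[Proof of Lemma \ref{lem:proj}]
The function $x\mapsto\|Px\|$ is convex and $1$-Lipschitz, and $\E\|PX\|^2=d$. Let $m$ be a median of $\|PX\|$. By the triangle inequality in $L^2$ and \eqref{conc},
$$(\sqrt d-m)^2\le\E(\|PX\|-m)^2\le\int_0^\infty2tCe^{-C't^2/K^2}\,dt=b^2.$$
Now apply \eqref{conc} once more.
\end{proof}

We use Cauchy interlacing in the following form: deleting a row and the corresponding column of a Hermitian matrix changes the number of eigenvalues in any interval by at most one.

\begin{proof}[Proof of Lemma \ref{lem:bal}]
Take $W=W_n$ and condition on $W^{(k)}$. The vector $\sqrt n\,a_k$ is independent of $W^{(k)}$ and satisfies the hypotheses of Lemma \ref{lem:proj}. As $I$ varies, $\one_I(W^{(k)})$ takes at most $n^2$ values. By interlacing, its rank $d$ satisfies $|\sqrt d-\sqrt{N_I}|\le1$. A union bound over these projections and over $k$ gives
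$$\big|\sqrt{n\nu_k(I)}-\sqrt{N_I}\big|\le t+b+1\qquad\text{for all $k$ and $I$,}$$
except with probability $Cn^3\exp(-C't^2/K^2)$. Take $t$ to be a large constant times $K\sqrt{\log n}$, and divide by $\sqrt n$.
\end{proof}

\section{Balanced matrices and the Stieltjes transform}\label{sec:det}

We first observe that $\mu_k$ and $\nu_k$ cannot both give large mass to a short interval.

\begin{lemma}\label{lem:product}
For every Hermitian matrix $W$, every $k$ and every interval $I$,
\begin{equation}\label{product}
\mu_k(I)\,\nu_k(I)\le|I|^2.
\end{equation}
If $W$ is $\theta$-balanced, then also
\begin{equation}\label{crude}
\sqrt{\mu(I)}\le\sqrt{|I|}+\sqrt\theta\qquad\text{and}\qquad|\nu_k(I)-\mu(I)|\le2\sqrt{\theta|I|}+3\theta.
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be the midpoint of $I$, and put $P:=\one_I(W)$ and $Q:=\one_I(W^{(k)})$. Let $R:\C^n\to\C^{n-1}$ delete the $k$-th coordinate. Since $RW=W^{(k)}R+a_ke_k^*$,
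$$(Qa_k)(Pe_k)^*=QR(W-E)P-Q(W^{(k)}-E)RP.$$
The left side has norm $\sqrt{\nu_k(I)\mu_k(I)}$, and each term on the right has norm at most $|I|/2$. This proves \eqref{product}.

Put $h:=\sqrt{\mu(I)}-\sqrt\theta$. If $h>0$, then $\nu_k(I)\ge h^2$ for every $k$ by \eqref{bal}, while $\mu_k(I)\ge\mu(I)\ge h^2$ for some $k$. Hence $h^4\le|I|^2$, which gives the first bound in \eqref{crude}. The second follows from the first, because \eqref{bal} implies $|\nu_k(I)-\mu(I)|\le2\sqrt{\theta\mu(I)}+\theta$.
\end{proof}

For $\Im z>0$, set
$$G(z):=(W-z)^{-1},\qquad s(z):=\frac1n\tr G(z)=\int\frac{d\mu(x)}{x-z},\qquad f(z):=z+s(z).$$
Note that $\Im s(z)>0$, so $|f(z)|>\Im z$.

\begin{lemma}\label{lem:res}
Let $W$ be $\theta$-balanced with $\max_k|w_{kk}|\le\alpha$, where $0<\alpha\le10^{-3}$. Put $\eta:=\theta/\alpha^2$. Then for all $z$ with $\Im z\ge\eta$,
\begin{equation}\label{self}
\max_k|G_{kk}(z)|\le5\qquad\text{and}\qquad\Big|f(z)+\frac1{f(z)}-z\Big|\le200\alpha.
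\end{equation}
\end{lemma}

\begin{proof}
Write $z=E+iy$ with $y\ge\eta$, and let $\sigma:=\nu_k-\mu$. Schur's complement formula gives
$$G_{kk}=\frac1{w_{kk}-z-a_k^*(W^{(k)}-z)^{-1}a_k}=-\frac1{f+\Delta_k},\qquad\Delta_k:=\int\frac{d\sigma(x)}{x-z}-w_{kk}.$$
The bounded function $F(x):=\sigma((-\infty,x])-\sigma((-\infty,E])$ satisfies $|F(x)|\le2\sqrt{\theta|x-E|}+3\theta$ by \eqref{crude}. Integrating by parts,
\begin{equation}\label{parts}
\Big|\int\frac{d\sigma(x)}{x-z}\Big|=\Big|\int_\R\frac{F(x)\,dx}{(x-z)^2}\Big|\le\int_\R\frac{2\sqrt{\theta|t|}+3\theta}{t^2+y^2}\,dt=2\sqrt2\,\pi\sqrt{\frac\theta y}+3\pi\frac\theta y\le9\alpha.
\end{equation}
So $|\Delta_k|\le10\alpha$. At any point where $|f|\ge1/4$, it follows that $|G_{kk}|\le5$ and
$$|G_{kk}+1/f|=|\Delta_kG_{kk}/f|\le200\alpha.$$
Averaging over $k$ gives \eqref{self} at such points.

It remains to exclude $|f(E+iy)|<1/4$. In that case $y<1/4$, whereas $|f(E+i)|>1$. The segment from $E+iy$ to $E+i$ then contains points $z_1,z_2$ with $|f(z_1)|=1/4$ and $|f(z_2)|=1$. We have just proved \eqref{self} at both points, and $200\alpha\le1/5$. Thus
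$$|z_1|\ge4-\tfrac14-\tfrac15\qquad\text{and}\qquad|z_2|\le2+\tfrac15,$$
which contradicts $|z_1-z_2|\le1$.
\end{proof}

\section{Threshold of the local law}\label{sec:law}

\subsection{Proof of Theorem \ref{thm:main}}

We begin with the deterministic version.

\begin{theorem}\label{thm:det}
Let $W$ be as in Lemma \ref{lem:res}. For every interval $I\subset[-2,2]$ with $|I|\ge\theta/\alpha^4$,
$$\mu(I)=\int_I\rho_{sc}(x)\,dx+O(\sqrt\alpha\,|I|),$$
where the implied constant is absolute.
\end{theorem}

\begin{proof}
We have $\eta\le\alpha^2|I|\le4\alpha^2$. Let $z=E+i\eta$ with $E\in I$, and put $v:=2f-z=z+2s$ and $r:=\sqrt{4-E^2}$. By \eqref{self}, $|f|\le|z|+5\le8$ and
$$v^2=z^2-4+4f\cdot(f+1/f-z)=-r^2+O(\alpha).$$
Since $\Im v>0$ and $r\ge0$, we have $|v-ir|^2\le|v-ir|\,|v+ir|=O(\alpha)$. Taking imaginary parts,
\begin{equation}\label{density}
\frac1\pi\Im s(E+i\eta)=\rho_{sc}(E)+O(\sqrt\alpha).
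\end{equation}

By Fubini's theorem, the integral of the left side over $E\in I$ is
\begin{equation}\label{average}
\int_\R\mu(I-\eta t)\,\frac{dt}{\pi(1+t^2)}.
\end{equation}
Passing from $I$ to $I-\eta t$ adds one interval and removes another, each of length $\min\{\eta|t|,|I|\}\le\sqrt{\eta|t||I|}$. By \eqref{crude}, every interval $J$ has $\mu(J)\le2|J|+2\theta$. Therefore
$$|\mu(I-\eta t)-\mu(I)|\le2\sqrt{\eta|t||I|}+2\theta\le2\alpha|I|\big(\sqrt{|t|}+1\big).$$
So \eqref{average} equals $\mu(I)+O(\alpha|I|)$, and integrating \eqref{density} over $I$ finishes the proof.
\end{proof}

To deduce Theorem \ref{thm:main}, we only have to remove the large diagonal entries. We may assume $\epsilon<1$. Put $\delta':=\delta\rho_{sc}(2-\epsilon)$, so that $\delta'|I|\le\delta\int_I\rho_{sc}$ for the intervals in question. Fix $\alpha$ so small that the error in Theorem \ref{thm:det} is at most $\delta'|I|/2$.

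Let $W$ be obtained from $W_n$ by setting to zero the diagonal entries of modulus greater than $\alpha$, and let $D$ be their number. Then $D$ is a sum of $n$ independent indicators, each of mean at most $K^2/(\alpha^2n)$, so $\E e^D\le\exp(2K^2/\alpha^2)$. By Markov's inequality,
$$D\le2K^2/\alpha^2+(C_1+1)\log n$$
except with probability $n^{-C_1-1}$. The matrix $\sqrt n\,W$ is still $K$-Wigner. By Lemma \ref{lem:bal}, $W$ is therefore $\theta$-balanced with $\theta=O(K^2\log n/n)$, again except with probability $n^{-C_1-1}$.

Suppose that both events hold. The matrices $W$ and $W_n$ share a principal submatrix of order $n-D$, so by interlacing their eigenvalue counts in any interval differ by at most $2D$. If $C_2$ is large and $|I|\ge C_2K^2\log n/n$, then $|I|\ge\theta/\alpha^4$ and $2D\le\delta'n|I|/2$. Theorem \ref{thm:det} now gives $|N_I-n\int_I\rho_{sc}|\le\delta'n|I|$. \qed

\subsection{Comparison to earlier proofs}

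The frame of the argument is classical. Schur's formula, the approximate equation for $s$ and the removal of the diagonal can all be found in \cite{BS}. Their use on short scales, with a continuity argument in $\Im z$ and Poisson smoothing, goes back to \cite{ESY1,ESY2,ESY3}; see also \cite{TVuniv}. Lemma \ref{lem:product} condenses the arguments by which those papers bound $N_I$ and the eigenvector coordinates. Its proof borrows the device of Davis and Kahan \cite{DK} of placing a matrix identity between two spectral projections. The fact that $\Im s$ can be found without choosing a root of the quadratic equation is noted in \cite[Section 2]{CMS}.

The main saving is \eqref{parts}. At the corresponding point, Vu and Wang fix $z$ and split the spectrum into geometrically growing blocks. They apply their weighted projection lemma to the real and imaginary parts in each block, and then pass to all $z$ by a net. The upper bound for $N_I$, the continuity argument and the passage from $s$ to $N_I$ are quoted from other papers; here all three are proved. Their separate edge analysis is not needed here, nor is the assumption that $W$ and its minors have no common eigenvalue.

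One can shorten the block estimate in \cite{VW} by quoting Adamczak's Hanson--Wright inequality for $K$-concentrated vectors \cite{Ada}. This imports a further concentration theorem, and still gives an estimate at one $z$ at a time. The exposition in \cite{BK}, at scale $n^{-1+\tau}$, also starts from large deviation bounds for quadratic forms. It continues with a bootstrap along a lattice of spectral parameters and the Helffer--Sj\"ostrand formula. The short proof of a weak local law in \cite{SW} uses stochastic calculus instead.

Closest in spirit is Anderson's deterministic local semi-circle law \cite[Section 9]{And}, which separates probability from analysis and replaces the stepwise bootstrap by connectedness, as we do. Its input is a bound on resolvent expressions over a whole rectangle of spectral parameters. Condition \eqref{bal} involves no resolvent and amounts to at most $n^3$ instances of the projection lemma. On the other hand, \cite{BK,CMS} obtain much smaller errors for $s$ than \eqref{density}. Theorems \ref{thm:vec} and \ref{thm:main} do not require such precision.

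\section{The infinity norm of eigenvectors}\label{sec:vec}

\begin{proof}[Proof of Theorem \ref{thm:vec}]
Take $W=W_n$. Except with probability $n^{-C_1-1}$, it is $\theta$-balanced with $\theta=O(K^2\log n/n)$. Every unit eigenvector $u$ with eigenvalue $\lambda$, simple or not, satisfies $|u_k|^2\le\mu_k(\{\lambda\})$.

\emph{Whole spectrum.} Put $\alpha:=10^{-3}$. If $K>\alpha\sqrt n$, then \eqref{deloc} is trivial. Otherwise $\max_k|w_{kk}|\le\alpha$ except with probability $p_n$, and Lemma \ref{lem:res} gives
$$|u_k|^2\le\mu_k(\{\lambda\})\le\eta\Im G_{kk}(\lambda+i\eta)\le5\eta=O(K^2\log n/n).$$

\emph{Bulk.} Assume $\epsilon<1$. Put $c:=\rho_{sc}(2-\epsilon)/2$ and $L:=C_4K^2\log n/n$, where $C_4$ is large; in particular $cL\ge4\theta$. If $L>2$, then \eqref{deloc} is trivial. Otherwise $\lambda$ lies in an interval $I\subset[-2+\epsilon,2-\epsilon]$ of length $L$. By Theorem \ref{thm:main} with $\delta=1/2$, all such intervals have $\mu(I)\ge cL$, except with probability $n^{-C_1-1}$. Then \eqref{bal} gives $\nu_k(I)\ge cL/4$, and \eqref{product} gives
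\[|u_k|^2\le\mu_k(I)\le L^2/\nu_k(I)\le4L/c.\qedhere\]
\end{proof}

\begin{remark}\label{rem:diag}
Mean zero and variance one on the diagonal do not suffice at the edge, because of the familiar outlier created by a rank-one spike. Fix $h>1$. Let $\zeta_{11}$ take each of the values $\pm h\sqrt n$ with probability $1/(2h^2n)$, and $0$ otherwise. Let the other entries be random signs, and condition on $w_{11}=h$.

Put $Y(x):=\int(t-x)^{-1}d\nu_1(t)$. By Schur's formula and interlacing, a solution $x>\|W^{(1)}\|$ of $x+Y(x)=h$ is a simple eigenvalue, and its unit eigenvector has $|u_1|^2=1/(1+Y'(x))$. In probability, $\|W^{(1)}\|\to2$ and $\mu$ tends to the semi-circle law \cite{BS}; so does $\nu_1$, by Lemma \ref{lem:bal}. Hence $Y(x)\to(\sqrt{x^2-4}-x)/2$ locally uniformly on $x>2$, together with its derivative. We obtain an eigenvalue $h+1/h+o(1)$ with $|u_1|^2=1-h^{-2}+o(1)$. Thus, with unconditional probability at least of order $1/n$, there is a localized eigenvector. Taking $h$ near $1$ puts its eigenvalue in $[2,2+\epsilon]$.
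\end{remark}

\appendix
\section{Random quadratic forms}

Summation by parts also recovers \cite[Theorem 1.4]{VW} from Lemma \ref{lem:proj}. Namely, there is a constant $c>0$ such that, for $X\in\C^n$ as in that lemma, any matrix $A\ne0$ with Frobenius norm $\|A\|_F$, and any $t>0$,
\begin{equation}\label{quad}
\P(|X^*AX-\tr A|\ge t)\le e^{1-q},\qquad q:=\frac c{K^2}\min\Big\{\frac{t^2}{\|A\|_F^2\log n},\frac t{\|A\|}\Big\}.
\end{equation}
Adamczak \cite{Ada} showed that the factor $\log n$ can be removed.

To prove \eqref{quad}, assume $q\ge1$. Integrating the tail in Lemma \ref{lem:proj} shows that $\|PX\|-\sqrt d$ has $L^{2q}$ norm $O(K\sqrt q)$. So $\|PX\|^2-d$ has $L^q$ norm $O(K\sqrt{qd}+K^2q)$. Let $A$ be positive semi-definite with eigenvalues $c_1\ge\dots\ge c_n\ge c_{n+1}:=0$. Then $A=\sum_j(c_j-c_{j+1})P_j$, where $P_j$ projects onto the first $j$ eigenvectors, and
$$\sum_j(c_j-c_{j+1})\sqrt j=\sum_jc_j\big(\sqrt j-\sqrt{j-1}\big)\le\sum_j\frac{c_j}{\sqrt j}\le\|A\|_F\sqrt{1+\log n}.$$
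By the triangle inequality, $X^*AX-\tr A$ has $L^q$ norm $O(K\sqrt{q\log n}\,\|A\|_F+K^2q\|A\|)$. The same holds for any $A$, on writing $A=A_1-A_2+iA_3-iA_4$ with positive semi-definite $A_j$ whose norms do not exceed those of $A$. For small $c$ this $L^q$ norm is at most $t/e$, and Markov's inequality gives \eqref{quad}.

\end{document}
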